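\documentclass{article}

\usepackage[a4paper, top=3cm, left=3cm, right=2cm, bottom=2cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newcommand{\Cwf}{\mathcal{C}}
\newcommand{\Mwf}{\mathcal{M}}
\newcommand{\Nwf}{\mathcal{N}}
\newcommand{\Pwf}{\mathcal{P}}
\newcommand{\Rwf}{\mathcal{R}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\dfrak}{\mathfrak{d}}
\newcommand{\ifrak}{\mathfrak{i}}
\newcommand{\rfrak}{\mathfrak{r}}
\newcommand{\ufrak}{\mathfrak{u}}
\newcommand{\irr}{\mathfrak{irr}}
\newcommand{\Lor}{\mathbb{L}}
\newcommand{\Por}{\mathbb{P}}
\newcommand{\Qor}{\mathbb{Q}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\pbf}{\mathbf{p}}
\newcommand{\frestr}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
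\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\suc}{suc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Lim}{lim}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
  \newtheorem{corollary}{Corollary}
  \newtheorem{lemma}{Lemma}
  \newtheorem{clm}{Claim}
\theoremstyle{definition}
  \newtheorem{definition}{Definition}
  \newtheorem{context}{Context}

\title{Matrix iterations and the independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove, with matrix iterations of ccc posets and without large cardinals, that the independence number can be arbitrarily far above both the reaping number and the cofinality of the meager ideal. In particular, $\rfrak=\cof(\Mwf)=\aleph_1<\ifrak$ is consistent with ZFC. In the same models, the ultrafilter number and the least $\pi$-weight of a countable irresolvable space are equal to the continuum.
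\end{abstract}

\section{Introduction}\label{SecIntro}

The purpose of this paper is to separate the independence number $\ifrak$ from its classical lower bounds. Balcar, Hern\'andez-Hern\'andez and Hru\v{s}\'ak \cite{BHH} showed that $\max\{\rfrak,\cof(\Mwf)\}\leq\rfrak_\Qor\leq\ifrak$, where $\rfrak_\Qor$ is the reaping number for dense sets of rationals, and Brendle \cite{BrQ} proved that the first inequality is an equality. This leaves the problem of whether the second one can be strict and, above all, whether
\[\rfrak=\cof(\Mwf)=\aleph_1\quad\textrm{implies}\quad\ifrak=\aleph_1.\]
The latter is the counterpart, for independent families, of Roitman's problem on whether $\dfrak=\aleph_1$ implies $\afrak=\aleph_1$. The obstacle is also the same: the parametrized diamond $\diamondsuit(\rfrak_\Qor)$ implies $\ifrak=\aleph_1$, so the usual countable support iterations of definable posets are of no help (see \cite{BHH} and \cite{MHD}).

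The only earlier method we know for forcing $\max\{\rfrak,\cof(\Mwf)\}<\ifrak$ is Shelah's ultrapower construction for $\ufrak<\afrak$ (\cite{Sh700}, see also \cite{BrMod}), where the averages of names that destroy mad families destroy maximal independent families as well. It needs a measurable cardinal, and the values it produces lie above that cardinal. For the ultrafilter number, $\aleph_1=\rfrak<\ufrak=\aleph_2$ was obtained by Goldstern and Shelah \cite{GS}, and $\aleph_1=\ifrak<\ufrak=\aleph_2$ by Shelah \cite{Sh407}. A third relative of $\rfrak$ is Scheepers' irresolvability number $\irr$, which satisfies $\max\{\rfrak,\dfrak\}\leq\irr\leq\ifrak$ (see \cite{CHM}).

We answer the displayed question in the negative. Given uncountable regular cardinals $\kappa<\lambda$ with $\lambda^{<\lambda}=\lambda$, we construct a ccc poset that forces
\[\add(\Mwf)=\cof(\Mwf)=\rfrak=\kappa<\ufrak=\irr=\ifrak=\cfrak=\lambda.\]
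The poset is a matrix iteration, a device introduced by Blass and Shelah \cite{blsh} and developed by Brendle and Fischer \cite{BF}. Our starting point is the way it is used by Mej\'ia \cite{Mejia}: generic reals shared by all the rows keep one invariant small, while another one becomes large because a Cohen real added at the beginning of a row stays unbounded over the \emph{last} model of the previous row. In our case the shared generics are Laver reals, which form a reaping family, and the Cohen real has to split sets from the previous row. It cannot split all of them. We prove that it can be made to split all the members of any prescribed family that is ccc under inclusion, for example the Boolean combinations of an independent family.

Two further ingredients come from earlier work. Chains of iterations of Laver forcing in which the filters grow along the chain are taken from \cite{Sh700} and \cite{BrMod}. Obtaining a reaping family from a filter whose quotient algebra has small density is the idea behind \cite{GS}, \cite{Sh407} and the diagonalization filters of Fischer and Shelah \cite{FS}. Our quotient is the algebra that collapses $\omega_1$, and the fact that it is nowhere ccc is essential.

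A set $Y\subseteq\omega$ \emph{splits} $R$ if $R\cap Y$ and $R\smallsetminus Y$ are infinite. A family of infinite subsets of $\omega$ is \emph{reaping} if no single set splits all of its members. We deal with the following invariants.
\begin{description}
   \item[$\rfrak$] is the smallest cardinality of a reaping family,
   \item[$\ufrak$] is the smallest cardinality of a base for a non-principal ultrafilter on $\omega$,
   \item[$\ifrak$] is the smallest cardinality of a maximal independent family of subsets of $\omega$, and
   \item[$\irr$] is the smallest $\pi$-weight of a countable $T_3$ space that has no isolated points and does not contain two disjoint dense sets.
\end{description}
See \cite{blass} for $\afrak$, $\bfrak$, $\dfrak$ and the invariants of the meager ideal $\Mwf$ and the null ideal $\Nwf$. We write fsi for finite support iteration, and $\Fn(I,2)$ for the poset of finite partial functions from $I$ to $2$. If $\Por$ belongs to a model $W$, then $\Por\preceq_W\Qor$ means that $\Por$ is a suborder of $\Qor$ and that each maximal antichain of $\Por$ lying in $W$ is a maximal antichain of $\Qor$. The subscript is dropped for the ground model $V$. The uncountable regular cardinal $\kappa$ is fixed from now on.

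Section \ref{SecLaver} describes the rows of the matrix. Section \ref{SecSchemes} introduces limit schemes, which are the new tool of this paper, and constructs one for each ccc family. Section \ref{SecPres} contains the preservation theorem, in which a scheme is used to build the next row. The matrix is assembled in section \ref{SecMatrix}, and the main result, Theorem \ref{Main}, is derived in section \ref{SecModels}. Section \ref{SecQ} lists some questions.

\section{Laver forcing and generic ultrafilters}\label{SecLaver}

\begin{context}\label{ContextTree}
   Let $\Tor=\omega_1^{<\omega}$, ordered by reverse inclusion, and let $e:\omega\to\omega_1$ denote its generic function. This poset is auxiliary and will never be an iterand. Fix in $V$ infinite sets $X_q\subseteq\omega$ for $q\in\Tor$ such that $X_\varnothing=\omega$ and, for each $q$, the sets $X_{q\cat j}$ ($j<\omega_1$) are pairwise almost disjoint subsets of $X_q$.

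   In a ccc extension $W$ of $V$, a \emph{$\Tor$-ultrafilter} is a $\Tor$-name $U$ for a non-principal ultrafilter on the Boolean algebra $\Pwf(\omega)\cap W$ that contains $X_{e\frestr n}$ for all $n$. Its \emph{core} is the filter $F=\{Y\in\Pwf(\omega)\cap W:\ \Vdash_\Tor Y\in U\}$. Thus $Y$ is $F$-positive iff some $q\in\Tor$ forces $Y\in U$.
\end{context}

The Laver poset $\Lor(F)$ consists of the trees $T\subseteq\omega^{<\omega}$ with a stem such that $\suc_T(t)=\{n:t\cat n\in T\}\in F$ for each $t\in T$ extending the stem. It is $\sigma$-centered. By density arguments, the range of its generic real $x$ has infinite intersection with each $F$-positive set of $W$, and
\begin{equation}\label{EqLaver}
   \textrm{if $\langle Y_t\rangle_{t\in\omega^{<\omega}}\in W$ is a sequence in $F$, then $x(l)\in Y_{x\frestr l}$ for all but finitely many $l$.}
\end{equation}
In particular, $x$ is dominating over $W$.

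\begin{lemma}\label{Reap}
   Each $\ran(x)\cap X_q$ is infinite, and no $Y\in W$ splits all of these sets.
\end{lemma}
\begin{proof}
   The first assertion holds because $X_q$ is $F$-positive. Replacing $Y$ by its complement if necessary, let $q$ force $Y\in U$. Then $\Tor$ forces $X_q\smallsetminus Y\notin U$, since $X_q$ is almost disjoint from $X_{e\frestr|q|}$ when $q\not\subseteq e$. By (\ref{EqLaver}), $\ran(x)\cap X_q$ is almost contained in $Y$.
\end{proof}

The next lemma is a standard rank argument in the style of Baumgartner and Dordal \cite{BD}.

\begin{lemma}\label{LaverEmb}
   Let $W\subseteq W'$ be ccc extensions of $V$ with respective $\Tor$-ultrafilters $U,U'$ and cores $F,F'$. If $\Tor$ forces $U\subseteq U'$ over $W'$, then $F=F'\cap W$ and $\Lor(F)^W\preceq_W\Lor(F')^{W'}$.
\end{lemma}
\begin{proof}
   It is forced that $U=U'\cap W$. Hence $F=F'\cap W$, and $F$-positive sets of $W$ are $F'$-positive. In both posets, two trees are compatible iff they have a common node that extends both stems, so incompatibility is preserved.

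   Let $\mathcal{A}\in W$ be a maximal antichain of $\Lor(F)$. In $W$, put $\rk(t)=0$ if $t$ belongs to some tree in $\mathcal{A}$ and extends its stem. Otherwise, let $\rk(t)$ be the least $\rho$, if any, such that $\{n:\rk(t\cat n)<\rho\}$ is $F$-positive. If $t$ had no rank, there would be a condition with stem $t$ in which no node extending $t$ has a rank, and it would be incompatible with all members of $\mathcal{A}$. So every node has a rank. Given $T'\in\Lor(F')$, choose $t\in T'$ extending the stem with $\rk(t)$ minimal. As $\suc_{T'}(t)$ meets each $F$-positive set of $W$, we get $\rk(t)=0$. Thus $T'$ is compatible with a member of $\mathcal{A}$.
\end{proof}

\begin{lemma}[Brendle and Fischer, {\cite[Lemmas 10 and 13]{BF}}]\label{ItEmb}
   Let $\langle\Por_\xi,\dot\Qor_\xi\rangle_{\xi<\delta}$ and $\langle\Por'_\xi,\dot\Qor'_\xi\rangle_{\xi<\delta}$ be fsi's. If, for each $\xi<\delta$, $\Por_\xi\preceq\Por'_\xi$ and $\Por'_\xi$ forces $\dot\Qor_\xi\preceq_{V^{\Por_\xi}}\dot\Qor'_\xi$, then $\Por_\delta\preceq\Por'_\delta$.
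\end{lemma}

\begin{definition}\label{DefRow}
   A \emph{row} $\pbf$ is a fsi $\langle\Por_\gamma\rangle_{\gamma\leq\kappa}$ together with sets $I_\gamma$ and names $U_\gamma$, for $\gamma<\kappa$, such that
   \begin{enumerate}[(1)]
      \item $\Por^+_\gamma=\Por_\gamma\times\Fn(I_\gamma,2)$,
      \item $U_\gamma$ is a $\Por_\gamma^+$-name for a $\Tor$-ultrafilter, with core $F_\gamma$, and
      \item $\Por_{\gamma+1}=\Por_\gamma^+\ast\Lor(F_\gamma)$, where nice names are used for the trees.
   \end{enumerate}
   We denote by $V_\gamma$ and $V_\gamma^+$ the extensions by $\Por_\gamma$ and $\Por_\gamma^+$, and by $x_\gamma$ the Laver real, so $V_{\gamma+1}=V_\gamma^+[x_\gamma]$. A row $\pbf'$ \emph{extends} $\pbf$ if $\Por_\gamma\preceq\Por'_\gamma$ for $\gamma\leq\kappa$ and, for $\gamma<\kappa$, $I_\gamma\subseteq I'_\gamma$ and $\Por_\gamma^{\prime+}\times\Tor$ forces $U_\gamma\subseteq U'_\gamma$.
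\end{definition}

All these iterations are ccc. By Lemmas \ref{LaverEmb} and \ref{ItEmb}, when an extension is constructed by recursion on $\gamma$ it is enough to take care of the inclusions $I_\gamma\subseteq I'_\gamma$ and $U_\gamma\subseteq U'_\gamma$.

\section{Limit schemes}\label{SecSchemes}

A row $\pbf$ is fixed in this section. Later we add a Cohen generic function $y$ from a set of labels into $2$. For every sequence $\pi$ of labels in $V_\gamma^+$, the extension of $U_\gamma$ will have to decide the value that $y$ takes along $\pi$. A limit scheme makes these decisions in advance: the value will be the one that $y$ takes at the label $\Lim_\gamma\pi$. An extra point $\infty$ indicates that no commitment has been made, and the closed sets defined below record the consequences of the commitments.

\begin{context}\label{ContextLabels}
   A \emph{label set} is a well-ordered set $K\in V$ with a largest element $\infty$, together with a non-decreasing \emph{level} function from $K\smallsetminus\{\infty\}$ into $\kappa$. The members of $K\smallsetminus\{\infty\}$ are the \emph{labels}. Let $Z_\gamma$ be the set of labels of level $\gamma$ and $K_\gamma=\bigcup_{\xi<\gamma}Z_\xi\cup\{\infty\}$. For $J\subseteq K$, put $c_J(a)=a$ if $a\in J$ and $c_J(a)=\infty$ otherwise, and abbreviate $c_{K_\gamma}$ by $c_\gamma$. These maps commute with each other, and $a\leq c_J(a)$.

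   Maps are applied to tuples and sequences coordinatewise, and $K^m$ ($0<m<\omega$) is well-ordered lexicographically. A \emph{coordinate map} is a map of the form $\bar a\mapsto(a_{\sigma(0)},\ldots,a_{\sigma(k-1)})$ with $\sigma:k\to m$.
\end{context}

\subsection{Closed sets}

Suppose that, for each $\gamma<\kappa$, we are given a $\Por_\gamma^+\times\Tor$-name for a map
\[\Lim_\gamma:(K_{\gamma+1})^\omega\cap V_\gamma^+\to K_{\gamma+1}.\]
In connection with $\Lim_\gamma$, the letter $\pi$ always denotes a member of its domain, $\bar\pi$ denotes a finite tuple of such sequences, and ``for most $n$'' means ``for all $n$ in a set from $U_\gamma$''.

\begin{definition}\label{DefClosed}
   For every $m$, we define by recursion a family $\Cwf_\gamma\in V_\gamma$ of \emph{closed} subsets of $K_\gamma^m$ ($\gamma\leq\kappa$) and a family $\Cwf_\gamma^+\in V_\gamma^+$ of closed subsets of $K_{\gamma+1}^m$ ($\gamma<\kappa$). Each family is generated, inside its model, by finite unions and arbitrary intersections from the sets listed below.
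   \begin{enumerate}[(1)]
      \item $\Cwf_0$: both subsets of $K_0^m=\{\infty\}^m$.
      \item $\Cwf_\gamma^+$: the sets $c_\gamma^{-1}[C]$ for $C\in\Cwf_\gamma$, and the sets $\{\bar a:a_i=z\}$ and $\{\bar a:a_i\neq z\}$ for $z\in Z_\gamma$, $i<m$.
      \item $\Cwf_{\gamma+1}$: the sets
      \[L[x_\gamma]=\{\bar a:\bar a\in L_{x_\gamma\frestr l}\textrm{ for infinitely many }l\},\]
      where $L=\langle L_t\rangle_{t\in\omega^{<\omega}}\in V_\gamma^+$ is a \emph{closed system}. This means that each $L_t$ is in $\Cwf_\gamma^+$ and that $\Tor$ forces, for all $t$ and $\bar\pi$: if $\bar\pi(n)\in L_{t\cat n}$ for most $n$, then $\Lim_\gamma\bar\pi\in L_t$.
      \item $\Cwf_\delta$, for limit $\delta$: the sets $c_\xi^{-1}[C]$ for $\xi<\delta$ and $C\in\Cwf_\xi$.
   \end{enumerate}
   The corresponding closure operators are $\cl_\gamma$ and $\cl_\gamma^+$.
\end{definition}

Note that $\Cwf_\gamma$ and $\Cwf_\gamma^+$ depend only on the maps $\Lim_\xi$ with $\xi<\gamma$.

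\begin{definition}\label{DefScheme}
   The sequence $\langle\Lim_\gamma\rangle_{\gamma<\kappa}$ is a \emph{(limit) scheme} on $K$ if the following are forced for every $\gamma$.
   \begin{enumerate}[(S1)]
      \item $\Lim_\gamma\pi$ depends only on the class of $\pi$ modulo $U_\gamma$, the limit of a constant sequence is its value, and $\pi(n)\leq\Lim_\gamma\pi$ for most $n$.
      \item If $C\in\Cwf_\gamma$ and $c_\gamma(\bar\pi(n))\in C$ for most $n$, then $c_\gamma(\Lim_\gamma\bar\pi)\in C$.
      \item At most one element of $Z_\gamma\cup\{\infty\}$ is of the form $\Lim_\gamma\pi$ with $\ran(\pi)\subseteq K_\gamma\smallsetminus\{\infty\}$.
   \end{enumerate}
   The scheme is \emph{complete} if it is forced, for every $\gamma$, that $\Lim_\gamma\pi\neq\infty$ whenever $\infty\notin\ran(\pi)$.
\end{definition}

The following observation plays the role of compactness.

\begin{lemma}\label{Compact}
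   Let $\mathcal{D}$ be a non-empty, downward directed family of subsets of a well-ordered set. If each member of $\mathcal{D}$ has a maximum, then $\bigcap\mathcal{D}$ is non-empty and has a maximum.
\end{lemma}
\begin{proof}
   Choose $D_0\in\mathcal{D}$ whose maximum $a$ is as small as possible. For each $D\in\mathcal{D}$, some member of $\mathcal{D}$ is contained in $D\cap D_0$, and its maximum must be $a$.
\end{proof}

\begin{lemma}\label{Basic}
   Assume (S1) and (S2) below $\gamma$.
   \begin{enumerate}[(a)]
      \item If $\xi<\gamma$ and $C\in\Cwf_\xi$, then $c_\xi^{-1}[C]\in\Cwf_\gamma$.
      \item In $\Cwf_\gamma$ and $\Cwf_\gamma^+$, singletons are closed, and so are preimages of closed sets under coordinate maps.
      \item Every non-empty member of $\Cwf_\gamma$ or $\Cwf_\gamma^+$ has a maximum.
      \item Assume also (S1) at $\gamma$. If $L$ is a closed system and $L_{x_\gamma\frestr l}\neq\varnothing$ for infinitely many $l$, then $L[x_\gamma]$ has a maximum, and this maximum belongs to $L_{x_\gamma\frestr l}$ for all but finitely many $l$.
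   \end{enumerate}
\end{lemma}
\begin{proof}
   We use induction on $\gamma$, the case of $\Cwf_0$ being trivial. At each step we describe a family of \emph{basic} closed sets that contains the generators and is closed under finite unions and intersections. Every closed set is then a directed intersection of basic sets, so by Lemma \ref{Compact} it suffices to check (c) for basic sets.

   \emph{From $\Cwf_\gamma$ to $\Cwf_\gamma^+$.} Preimages of generators under coordinate maps are generators, and each singleton is the intersection of the generators containing it. This gives (b). A \emph{box} is a set
   \[B=\{\bar a\in K_{\gamma+1}^m:c_\gamma(\bar a)\in C\textrm{ and }c_u(\bar a)=\bar p\},\]
   where $u\subseteq Z_\gamma$ is finite, $\bar p\in(u\cup\{\infty\})^m$, $C\in\Cwf_\gamma$, and $d_i=\infty$ whenever $\bar d\in C$ and $p_i\neq\infty$. By (b) for $\Cwf_\gamma$, the last requirement can always be met by shrinking $C$, without changing $B$. The basic sets are the finite unions of boxes. For $\bar d\in C$, let $\bar d\ast\bar p\in B$ be the result of replacing $d_i$ by $p_i$ whenever $p_i\neq\infty$. The map $\bar d\mapsto\bar d\ast\bar p$ is increasing, and $\bar a\leq c_\gamma(\bar a)\ast\bar p$ for $\bar a\in B$. Hence $(\max C)\ast\bar p$ is the maximum of a non-empty box $B$.

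   \emph{Proof of (d).} Let $M_t=\max L_t$, where $\max\varnothing$ is an extra point below all tuples. Then $\{n:M_{t\cat n}\leq M_t\}\in F_\gamma$ for every $t$. Otherwise, for some generic $e$, we have $M_{t\cat n}>M_t$ for most $n$. Let $\bar\pi(n)=M_{t\cat n}$ for these $n$. Then $\Lim_\gamma\bar\pi\in L_t$, while $\Lim_\gamma\bar\pi>M_t$ by (S1), a contradiction. By (\ref{EqLaver}), the sequence $\langle M_{x_\gamma\frestr l}\rangle_{l<\omega}$ is eventually non-increasing, hence eventually constant. Its final value is as required.

   \emph{From $\Cwf_\gamma^+$ to $\Cwf_{\gamma+1}$.} Finite unions, finite intersections and preimages under coordinate maps, taken node by node, turn closed systems into closed systems. By (S1) and (S2), the constant systems with value $\{\bar a\}$, or with value $c_\gamma^{-1}[C]$ for $C\in\Cwf_\gamma$, are closed. This gives (a) and (b). Applying (d) to $\langle L_t\cap\{\bar a\}\rangle_t$, we see that each $\bar a\in L[x_\gamma]$ lies in $L_{x_\gamma\frestr l}$ for all but finitely many $l$. Therefore the sets $L[x_\gamma]$ are closed under finite intersections as well as finite unions. They are the basic sets, and (c) follows from (d).

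   \emph{Limit $\delta$.} Item (a) holds by definition. By (a) below $\delta$, we may take the generators $c_\xi^{-1}[C]$ as basic sets. Such a set has the same maximum as $C$, and its preimage under a coordinate map is again basic. Finally, $\{\bar a\}=\bigcap_{\xi<\delta}c_\xi^{-1}[\{c_\xi(\bar a)\}]$.
\end{proof}

\subsection{Factors and refinements}

\begin{definition}\label{DefFactor}
   Let $\infty\in J\subseteq K$, and assume that no label in $J$ has a higher level than a label in $K\smallsetminus J$. We regard $J$ as a label set with the inherited order and levels. A scheme $\Lim'$ on $J$ is a \emph{factor} of a scheme $\Lim$ on $K$ if it is forced, for all $\gamma$ and $\pi$, that
   \begin{equation}\label{EqFactor}
      c_J(\Lim_\gamma\pi)=\Lim'_\gamma(c_J\circ\pi).
   \end{equation}
\end{definition}

\begin{lemma}\label{Images}
   With this notation, assume that (\ref{EqFactor}) holds below $\gamma$ and that both sequences satisfy (S1) and (S2) below $\gamma$. For $0<k\leq m$ define $f:K_\gamma^m\to J_\gamma^k$ by $f(\bar a)=(c_J(a_0),\ldots,c_J(a_{k-1}))$. Then images and preimages of closed sets under $f$ are closed. In particular, taking $J=K$, projections of closed sets are closed.
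\end{lemma}
\begin{proof}
   We prove this by induction for $\Cwf_\gamma$ and $\Cwf_\gamma^+$, using the letter $f$ at all stages. The preimage of a generator is a generator. In clause (3) of Definition \ref{DefClosed} this is because, by (\ref{EqFactor}), the preimage of a closed system is a closed system. So preimages of closed sets are closed.

   In particular the fibers of $f$ are closed. By Lemmas \ref{Compact} and \ref{Basic}(c), it follows that $f[\bigcap\mathcal{D}]=\bigcap_{D\in\mathcal{D}}f[D]$ for any downward directed family $\mathcal{D}$ of closed sets. It is therefore enough to consider images of basic sets.

   Let $B$ be the box given by $C$, $u$ and $\bar p$. If $J_\gamma\neq K_\gamma$ then $J$ has no labels of level $\gamma$, so $f=f\circ c_\gamma$ and $f[B]=f[C]$ is closed. If $J_\gamma=K_\gamma$, then $f[B]$ is the closed set of all $\bar b\in J_{\gamma+1}^k$ such that $c_\gamma(\bar b)\in f[C]$ and, for $i<k$,
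   \[b_i=c_J(p_i)\textrm{ if }p_i\neq\infty,\qquad b_i\notin u\textrm{ if }p_i=\infty.\]
   Indeed, $f[B]$ is clearly contained in this set. Conversely, given such a $\bar b$, choose $\bar d\in C$ with $f(\bar d)=c_\gamma(\bar b)$. Change the $i$-th entry of $\bar d\ast\bar p$ to $b_i$ for each $i<k$ with $p_i=\infty$. The result is in $B$ and is mapped to $\bar b$.

   Next let $L$ be a closed system and put $L'_t=f[L_t]$. Then $L'$ is a closed system. For, if $\bar\pi'(n)\in L'_{t\cat n}$ for most $n$, we can choose in $V_\gamma^+$ preimages $\bar\pi(n)\in L_{t\cat n}$ for these $n$, and then $\Lim'_\gamma\bar\pi'=f(\Lim_\gamma\bar\pi)\in L'_t$. Clearly $f[L[x_\gamma]]\subseteq L'[x_\gamma]$. For the other inclusion, given $\bar b\in L'[x_\gamma]$, apply Lemma \ref{Basic}(d) to the closed system $\langle L_t\cap f^{-1}[\{\bar b\}]\rangle_t$.

   Finally, let $\delta$ be a limit and $B=c_\xi^{-1}[C]$. For $\xi\leq\zeta<\delta$, the set $B_\zeta=B\cap K_\zeta^m=c_\zeta[B]$ belongs to $\Cwf_\zeta$. Since each tuple in $J_\delta^k$ belongs to some $J_\zeta^k$, we have $f[B]=\bigcap_{\xi\leq\zeta<\delta}c_\zeta^{-1}[f[B_\zeta]]$.
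\end{proof}

The next lemma makes new commitments at one stage and adapts all the later stages to them.

\begin{lemma}\label{Refine}
   Let $\Lim$ be a scheme on $K$, where all labels have level $\leq\beta$. Form $K^*=K\cup E$ by adding a non-empty well-ordered set $E$ of new labels of level $\beta$ above the old labels. Let $\dot z$ be a $\Tor$-name for an element of $E\cup\{\infty\}$. Then $\Lim$ is a factor of a scheme $\Lim^*$ on $K^*$ for which the following are forced.
   \begin{enumerate}[(i)]
      \item If $\gamma\geq\beta$, $\ran(\pi)\subseteq E\cup\{\infty\}$ and $\pi$ is not constant modulo $U_\gamma$, then $\Lim^*_\gamma\pi=\infty$.
      \item If $\ran(\pi)\subseteq K\smallsetminus\{\infty\}$ and $\Lim_\beta\pi=\infty$, then $\Lim^*_\beta\pi=\dot z$.
   \end{enumerate}
\end{lemma}
\begin{proof}
   Below $\beta$ nothing changes. Modulo $U_\beta$, each sequence takes its values either in $K\smallsetminus\{\infty\}$ or in $E\cup\{\infty\}$. In the first case let $\Lim^*_\beta\pi$ be $\Lim_\beta\pi$ if this is a label, and $\dot z$ otherwise. In the second case let it be the value of $\pi$ if $\pi$ is constant modulo $U_\beta$, and $\infty$ otherwise. Then (S1), (S3) and (\ref{EqFactor}) hold at $\beta$. So does (S2), because $\Cwf^*_\beta=\Cwf_\beta$ and $c_\beta=c_\beta\circ c_K$.

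   For $z\in E$ put $D_z=(E\cup\{\infty\})\smallsetminus\{z\}$. This set is in $\Cwf^{*+}_\beta$, and the constant system with value $D_z$ is closed. Hence $D_z\in\Cwf^*_{\beta+1}$.

   We continue by recursion on $\gamma>\beta$. Here $K^*_\gamma=K^*_{\gamma+1}=K^*$, so $c_\gamma$ is the identity and (S3) is trivial. Work in $V_\gamma^+[e]$. Take one variable $v_\pi$, ranging over $K^*$, for each class modulo $U_\gamma$ of sequences $\pi\in(K^*)^\omega\cap V_\gamma^+$. Consider the constraints
   \begin{enumerate}[(A)]
      \item $c_K(v_\pi)=\Lim_\gamma(c_K\circ\pi)$, and
      \item $(v_{\pi_0},\ldots,v_{\pi_{m-1}})\in C$, whenever $C\in\Cwf^*_\gamma$ and $\bar\pi(n)\in C$ for most $n$.
   \end{enumerate}
   Let $\Phi$ be a finite set of constraints, in the distinct variables $v_{\pi_0},\ldots,v_{\pi_{m-1}}$. By Lemmas \ref{Basic} and \ref{Images}, its set of solutions belongs to $\Cwf_\gamma^*$. This set is non-empty. Indeed, the constraints of type (B) in $\Phi$ define a closed set $C$ containing $\bar\pi(n)$ for most $n$. Since $c_K[C]\in\Cwf_\gamma$, (S2) for $\Lim$ gives $\Lim_\gamma(c_K\circ\bar\pi)\in c_K[C]$, and any preimage in $C$ of this tuple solves $\Phi$.

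   Now assign values to the variables one at a time along a well-order. We maintain that each finite set of constraints has a solution agreeing with the values already assigned. This is automatic at limit steps. Let $v$ be the next variable. For each finite $\Phi$, the values of $v$ in such solutions of $\Phi$ form a non-empty set. It is closed, because it is obtained from a closed set by fixing some coordinates and projecting. These sets are downward directed, so by Lemma \ref{Compact} they have a common element, which we assign to $v$.

   Let $\Lim^*_\gamma\pi$ be the value of $v_\pi$, and choose a name for this map. Then (A) gives (\ref{EqFactor}) and (B) gives (S2). As singletons are closed, constant sequences have the right limits. The sets $D_z$ are in $\Cwf^*_\gamma$ by Lemma \ref{Basic}(a), so a sequence as in (i) has its limit in $\bigcap_{z\in E}D_z=\{\infty\}$. If $\ran(\pi)\subseteq K\smallsetminus\{\infty\}$, then $\Lim^*_\gamma\pi$ is either $\Lim_\gamma\pi$ or a member of $E\cup\{\infty\}$. The inequality in (S1) follows in all cases.
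\end{proof}

Some of the new commitments can be withdrawn afterwards.

\begin{lemma}\label{Erase}
   In the situation of Lemma \ref{Refine}, let $N\subseteq E$ be in $V$ and $J=K^*\smallsetminus N$. Then $\Lim'_\gamma\pi=c_J(\Lim^*_\gamma\pi)$ defines a scheme on $J$. It is a factor of $\Lim^*$ and has $\Lim$ as a factor.
\end{lemma}
\begin{proof}
   We check (\ref{EqFactor}) for $\Lim^*$ and $\Lim'$. If $\pi(n)\in J$ for most $n$, it holds by definition. If $\pi(n)\in N$ for most $n$, both sides are $\infty$ by (S1) and (i). Equation (\ref{EqFactor}) for $\Lim'$ and $\Lim$, as well as (S1) and (S3), are inherited from $\Lim^*$. For (S2) use induction on $\gamma$: if $C\in\Cwf'_\gamma$, then $c_J^{-1}[C]\in\Cwf^*_\gamma$ by Lemma \ref{Images}, and we apply (S2) for $\Lim^*$ to this set.
\end{proof}

\begin{lemma}\label{Union}
   Let $\delta$ be a limit ordinal and, for $i<\delta$, let $\Lim^i$ be a scheme on $K^i$. Assume that, for $i<j$, the labels of $K^i$ form an initial segment of $K^j$ and $\Lim^i$ is a factor of $\Lim^j$. Then some scheme on $K=\bigcup_{i<\delta}K^i$ has every $\Lim^i$ as a factor.
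\end{lemma}
\begin{proof}
   Write $c^i$ for $c_{K^i}$. The sequence $\langle\Lim^i_\gamma(c^i\circ\pi)\rangle_{i<\delta}$ is constant from the first place, if any, where it differs from $\infty$. Let $\Lim_\gamma\pi$ be its eventual value. Then (\ref{EqFactor}) and (S1) hold. Suppose that two elements witness the failure of (S3), and choose $i$ such that $K^i$ contains both. One of them has level $\gamma$, so $K_\gamma\subseteq K^i$ and (S3) fails for $\Lim^i$, a contradiction.

   We prove (S2) by induction on $\gamma$. Given $C$ and $\bar\pi$ as there, put $\bar a=c_\gamma(\Lim_\gamma\bar\pi)$. By Lemma \ref{Images}, $c^i[C]$ is closed, so (S2) for $\Lim^i$ gives $c^i(\bar a)\in c^i[C]$. Thus the sets $\{\bar b\in C:c^i(\bar b)=c^i(\bar a)\}$ are non-empty, closed and decreasing. By Lemma \ref{Compact} they have a common element, which can only be $\bar a$.
\end{proof}

\subsection{Schemes for ccc families}

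\begin{definition}\label{DefCcc}
   A \emph{ccc family} is a family $\Rwf$ of infinite subsets of $\omega$ such that the poset $\langle\Rwf,\subseteq\rangle$ is ccc. Let $\dot\Rwf$ be a $\Por_\kappa$-name for such a family. A scheme on a label set with $\omega\subseteq Z_0$ \emph{protects} $\dot\Rwf$ if $\Por_\kappa$ forces that $\infty\in\cl_\kappa(R)$ for all $R\in\dot\Rwf$.
\end{definition}

\begin{theorem}\label{SchemeExists}
   Every $\Por_\kappa$-name $\dot\Rwf$ for a ccc family is protected by a complete scheme with at most $\aleph_1$ labels of each level.
\end{theorem}
\begin{proof}
   Apply Lemma \ref{Refine} to the trivial scheme on $\{\infty\}$, with $\beta=0$, $E=\omega$ and $\dot z=\infty$. The resulting scheme protects $\dot\Rwf$, because non-empty closed sets have maxima. Starting from it, we construct a chain as in Lemma \ref{Union} of schemes that protect $\dot\Rwf$. There is one step for each $(\beta,i)\in\kappa\times\omega_1$, in lexicographic order, and step $(\beta,i)$ adds only labels of level $\beta$. Fix a sequence $\langle n_i\rangle_{i<\omega_1}$ of positive integers in which each of them appears cofinally often.

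   \emph{Step $(\beta,i)$.} Let $\Lim$ be the current scheme and $K$ its label set. Apply Lemma \ref{Refine} with new labels $E=\{z_q:q\in\omega_1^{n_i}\}$ and $\dot z=z_{e\frestr n_i}$. Work in $V_\kappa$, and put $\mu(R)=\max\cl^*_\kappa(R)$ for $R\in\Rwf$. By Lemma \ref{Images}, $c_K[\cl^*_\kappa(R)]$ is a closed superset of $R$, so it contains $\infty$. Hence $\mu(R)\in E\cup\{\infty\}$.

   Call $R\in\Rwf$ \emph{stable} if $\mu(R')=\mu(R)$ for all $R'\subseteq R$ in $\Rwf$. Since $\mu$ is monotone with values in a well-order, the stable sets are dense in $\Rwf$. Choose a maximal antichain $\mathcal{A}$ of $\Rwf$ consisting of stable sets; it is countable. As $\Por_\kappa$ is ccc, there is a countable $N\subseteq E$ in $V$ such that $\mu[\mathcal{A}]\subseteq N\cup\{\infty\}$ is forced. The next scheme is the one that Lemma \ref{Erase} gives on $J=K^*\smallsetminus N$.

   To see that it protects $\dot\Rwf$, let $R\in\Rwf$. Some $R'\in\Rwf$ is contained both in $R$ and in a member of $\mathcal{A}$. Then $\mu(R')$ belongs to $\cl^*_\kappa(R)$ and to $N\cup\{\infty\}$. If $C\supseteq R$ is closed in the new scheme, then $c_J^{-1}[C]\supseteq\cl^*_\kappa(R)$ by Lemma \ref{Images}, so $\infty=c_J(\mu(R'))\in C$.

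   \emph{Limit steps, including the final one.} Use Lemma \ref{Union}. Suppose that $C=\cl_\kappa(R)$ does not contain $\infty$ for some $R\in\Rwf$. Since $C$ has a maximum, it is contained in an earlier label set $K'$. Then $C=c_{K'}[C]$ is closed in the earlier scheme, which is impossible.

   It remains to show that the final scheme is complete. Fix $\beta<\kappa$, a sequence $\pi\in V_\beta^+$ of labels of level $\leq\beta$, and $q\in\Tor$. Choose $i<\omega_1$ such that $n_i=|q|+1$ and all values of $\pi$ are present before step $(\beta,i)$. The set $N$ of that step is countable, so $z_{q\cat j}\notin N$ for some $j<\omega_1$. By Lemma \ref{Refine}(ii), $q\cat j$ forces that the limit of $\pi$ at stage $\beta$ is a label after this step. By (\ref{EqFactor}), it never changes again.
\end{proof}

\section{Preservation of splitting reals}\label{SecPres}

Fix a row $\pbf$ and a complete scheme on a label set $K$. We consider extensions $\pbf'$ of $\pbf$ in which $I'_\gamma$ is the disjoint union of $I_\gamma$ and $Z_\gamma$. The new coordinates add a function $y:K\smallsetminus\{\infty\}\to2$. For $s\in2$, let $y^s$ be its extension to $K$ with $y^s(\infty)=s$. The following statement about $V'_\gamma$ takes the place of the preservation of an unbounded real in \cite{blsh}, \cite{BF} and \cite{Mejia}.
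\begin{description}
   \item[$(\star_\gamma)$] For all $s\in2$, all $m$ and all $A\subseteq K_\gamma^m$ in $V_\gamma$, we have $y^s[\cl_\gamma(A)]=y^s[A]$.
\end{description}
Here closed sets are always those of the row $\pbf$. When $s$ is understood, we say that $A$ \emph{omits} $\eta\in2^m$ if $\eta\notin y^s[A]$.

\begin{theorem}\label{Preserve}
   There is such an extension $\pbf'$ of $\pbf$ that forces $(\star_\gamma)$ for all $\gamma\leq\kappa$.
\end{theorem}
\begin{proof}
   We define $U'_\gamma$ by recursion on $\gamma$. The statement $(\star_0)$ is trivial.

   \emph{Successor step.} Assume $(\star_\gamma)$ and work in $V_\gamma^{\prime+}=V'_\gamma[H][y\frestr Z_\gamma]$, where $H$ is the $\Fn(I_\gamma,2)$-generic. Thus $V_\gamma^+=V_\gamma[H]$.

   \begin{clm}\label{ClaimCohen}
      Let $s\in2$, and let $A\in V_\gamma^+$ be a subset of $K_{\gamma+1}^m$ that omits $\eta$.
      \begin{enumerate}[(a)]
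         \item If $A\subseteq K_\gamma^m$, then $A$ is contained in some $C\in\Cwf_\gamma$ that omits $\eta$.
         \item There is a finite $u_0\subseteq Z_\gamma$ such that $A$ still omits $\eta$ after any change of $y$ on $Z_\gamma\smallsetminus u_0$.
         \item $\cl_\gamma^+(A)$ omits $\eta$.
      \end{enumerate}
   \end{clm}
   \begin{proof}
      (a) Let $\dot A\in V_\gamma$ be a name for $A$, and let $h\in H$ force over $V'_\gamma$ that $\dot A$ omits $\eta$. Let $B$ be the set of $\bar a\in K_\gamma^m$ that some extension of $h$ forces into $\dot A$. Then $B\in V_\gamma$, $A\subseteq B$ and $B$ omits $\eta$. By $(\star_\gamma)$ we can take $C=\cl_\gamma(B)$.

      (b) The function $y\frestr Z_\gamma$ is generic over $V'_\gamma[H]$, which contains $A$. Let $u_0$ be the domain of a finite part of it that forces that $A$ omits $\eta$.

      (c) Suppose $\bar a\in K_{\gamma+1}^m$ and $y^s(\bar a)=\eta$. Let $u$ consist of $u_0$ and the entries of $\bar a$ of level $\gamma$, and put $O=\{\bar b:c_u(\bar b)=c_u(\bar a)\}$. Then $c_\gamma[A\cap O]$ omits $y^s(c_\gamma(\bar a))$. Indeed, if $\bar b\in A\cap O$ and $y^s(c_\gamma(\bar b))=y^s(c_\gamma(\bar a))$, then changing $y$ to have the value $s$ on $Z_\gamma\smallsetminus u$ makes $y^s(\bar b)=\eta$, contrary to (b). By (a), some $C\in\Cwf_\gamma$ contains $c_\gamma[A\cap O]$ and does not contain $c_\gamma(\bar a)$. The union of $c_\gamma^{-1}[C]$ and the complement of $O$ belongs to $\Cwf_\gamma^+$, contains $A$ and does not contain $\bar a$.
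   \end{proof}

   Let $e$ be $\Tor$-generic over $V_\gamma^{\prime+}$. For each sequence $\pi\in V_\gamma^+$ of labels of level $\leq\gamma$, completeness allows us to define
   \[Y_\pi=\{n<\omega:y(\pi(n))=y(\Lim_\gamma\pi)\}\in V_\gamma^{\prime+}.\]

   \begin{clm}\label{ClaimFIP}
      The sets $Y_\pi$, together with the members of $U_\gamma$, have the finite intersection property.
   \end{clm}
   \begin{proof}
      Suppose that $X\in U_\gamma$ is disjoint from $\bigcap_{i<m}Y_{\pi_i}$. By (S1), after shrinking $X$, modifying the sequences outside $X$ and discarding redundant ones, we may assume the following. No $\pi_i$ is constant modulo $U_\gamma$. For $n\in X$ the labels $\pi_i(n)$, $i<m$, are distinct. Each $\pi_i$ is either \emph{low}, with values in $K_\gamma\smallsetminus\{\infty\}$, or \emph{high}, with values in $Z_\gamma$.

      The set $\bar\pi[X]$ omits $\eta=y(\Lim_\gamma\bar\pi)$. Let $u_0$ be as in Claim \ref{ClaimCohen}(b), and let $X'\in U_\gamma$ be the set of $n\in X$ such that no $\pi_i(n)$ is in $u_0$. For $n\in X'$, a change of $y$ on $Z_\gamma\smallsetminus u_0$ makes $y(\pi_i(n))=\eta_i$ for all high $\pi_i$. Hence $y(\pi_i(n))\neq\eta_i$ for some low $\pi_i$. So there are low sequences, and $\bar\pi'[X']$ omits $\eta'$, where $\bar\pi'$ and $\eta'$ are the low parts of $\bar\pi$ and $\eta$. This holds for both values of $s$, since $\infty$ does not occur in these tuples.

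      By (S3) we can choose $s$ such that $y^s(c_\gamma(\Lim_\gamma\bar\pi'))=\eta'$. For this $s$, Claim \ref{ClaimCohen}(a) gives $C\in\Cwf_\gamma$ that contains $\bar\pi'[X']$ and omits $\eta'$. But $c_\gamma(\Lim_\gamma\bar\pi')\in C$ by (S2), a contradiction.
   \end{proof}

   Let $U'_\gamma$ name an ultrafilter on $\Pwf(\omega)\cap V_\gamma^{\prime+}$ that contains $U_\gamma$ and all the $Y_\pi$. Modulo $U_\gamma$, each sequence either is constantly $\infty$ or avoids $\infty$. So it is forced, for all $s$ and $\bar\pi$, that
   \begin{equation}\label{EqTie}
      \{n<\omega:y^s(\bar\pi(n))=y^s(\Lim_\gamma\bar\pi)\}\in U'_\gamma.
   \end{equation}

   \begin{clm}
      $\Por'_{\gamma+1}$ forces $(\star_{\gamma+1})$.
   \end{clm}
   \begin{proof}
      Fix $s$, and let $A\in V_{\gamma+1}$ omit $\eta$. Let $\dot A\in V_\gamma^+$ be an $\Lor(F_\gamma)$-name for $A$, and let $T'\in\Lor(F'_\gamma)$ be a condition in the generic filter that forces that $\dot A$ omits $\eta$. In $V_\gamma^+$, define increasing sets $L^\nu_t$ by recursion on $\nu$, taking unions at limits. Let $L^0_t$ be the set of $\bar a$ such that some condition of $\Lor(F_\gamma)$ with stem $t$ forces $\bar a\in\dot A$. To get $L_t^{\nu+1}$, add to $L^\nu_t$ every $\bar a$ for which there are $q\in\Tor$ and $\bar\pi$ with
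      \begin{equation}\label{EqStep}
         q\Vdash\textrm{``$\Lim_\gamma\bar\pi=\bar a$, and $\bar\pi(n)\in L^\nu_{t\cat n}$ for most $n$'',}
      \end{equation}
      and then apply $\cl_\gamma^+$. The recursion stabilizes at a closed system $L$. If $\bar a\in A$, then $\bar a\in L^0_{x_\gamma\frestr l}$ for all large $l$. Therefore $\cl_{\gamma+1}(A)\subseteq L[x_\gamma]$.

      Since $x_\gamma$ is a branch of $T'$, it is enough to show, by induction on $\nu$, that $L^\nu_t$ omits $\eta$ for every $t\in T'$ extending the stem. For $\nu=0$ this holds because any condition with stem $t$ is compatible with $T'$. Limit steps are trivial. Suppose that (\ref{EqStep}) holds, and let $e\supseteq q$ be generic over $V_\gamma^{\prime+}$. The sets $\suc_{T'}(t)$, $\{n:\bar\pi(n)\in L^\nu_{t\cat n}\}$ and the one in (\ref{EqTie}) all belong to $U'_\gamma$. For $n$ in their intersection, the induction hypothesis gives $y^s(\bar a)=y^s(\bar\pi(n))\neq\eta$. By Claim \ref{ClaimCohen}(c), $L_t^{\nu+1}$ omits $\eta$.
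   \end{proof}

   \emph{Limit step.} Let $\delta\leq\kappa$ be a limit and let $G'$ be $\Por'_\delta$-generic. Fix $s$, a set $A\subseteq K_\delta^m$ with a $\Por_\delta$-name $\dot A$, and $\bar a\in K_\delta^m$ such that $A$ omits $\eta=y^s(\bar a)$. We show that $\bar a\notin\cl_\delta(A)$. Choose $\xi<\delta$ such that $\bar a\in K_\xi^m$ and some $p'\in G'\cap\Por'_\xi$ forces that $\dot A$ omits $\eta$. The set
   \[B=\{\bar b\in K_\delta^m:\textrm{some $p\in\Por_\delta$ with $p\frestr\xi\in G'\cap\Por_\xi$ forces $\bar b\in\dot A$}\}\]
   belongs to $V_\xi$ and contains $A$.

   We claim that $c_\xi[B]$ omits $\eta$. Otherwise, let $p$ witness $\bar b\in B$, where $y^s(c_\xi(\bar b))=\eta$. Since $p$ does not use the new Cohen coordinates, we can extend it to $p^*\in\Por'_\delta$ by requiring that $y$ takes the value $s$ at the entries of $\bar b$ of level $\geq\xi$. As $p^*\frestr\xi=p\frestr\xi$, some $\Por'_\delta$-generic filter contains $p^*$ and $G'\cap\Por'_\xi$. In that extension $\bar b\in\dot A$ and $y^s(\bar b)=\eta$, contrary to the choice of $p'$.

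   By $(\star_\xi)$, the set $C=\cl_\xi(c_\xi[B])$ omits $\eta$. Thus $c_\xi^{-1}[C]\in\Cwf_\delta$ contains $A$ and does not contain $\bar a$.
\end{proof}

\begin{corollary}\label{OneStep}
   Let $\pbf$ be a row and $\dot\Rwf$ a $\Por_\kappa$-name for a ccc family. Then $\pbf$ has an extension $\pbf'$, with $|I'_\gamma\smallsetminus I_\gamma|\leq\aleph_1$ for all $\gamma$, such that $\Por'_\kappa$ adds a set that splits every member of $\dot\Rwf$.
\end{corollary}
\begin{proof}
   Apply Theorem \ref{Preserve} to the scheme given by Theorem \ref{SchemeExists}. Let $R\in\Rwf$ and $k<\omega$. Finite sets are closed, so $\infty\in\cl_\kappa(R\smallsetminus k)$. By $(\star_\kappa)$, $s=y^s(\infty)\in y[R\smallsetminus k]$ for both $s\in2$. Hence $\{n<\omega:y(n)=1\}$ splits $R$.
\end{proof}

\section{Matrix iterations of Laver forcing}\label{SecMatrix}

\begin{definition}\label{DefMatrix}
   A \emph{matrix} is a sequence $\langle\pbf_\alpha\rangle_{\alpha<\delta}$ of rows, each extending the earlier ones. The objects of the row $\pbf_\alpha$ are denoted by $\Por_{\alpha,\gamma}$, $I_{\alpha,\gamma}$, $U_{\alpha,\gamma}$, $V_{\alpha,\gamma}$, and so on.
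\end{definition}

The following is the analogue, for $\Tor$-ultrafilters, of the limit step in \cite{Sh700} and of \cite[Lemma 15]{BF}.

\begin{lemma}\label{LimitRow}
   Let $\langle\pbf_\alpha\rangle_{\alpha<\delta}$ be a matrix of limit length.
   \begin{enumerate}[(a)]
      \item Some row $\pbf_\delta$ with $I_{\delta,\gamma}=\bigcup_{\alpha<\delta}I_{\alpha,\gamma}$ extends all the $\pbf_\alpha$.
      \item If $\delta$ has uncountable cofinality and $\gamma\leq\kappa$, then $\Por_{\delta,\gamma}=\bigcup_{\alpha<\delta}\Por_{\alpha,\gamma}$, and each nice $\Por_{\delta,\gamma}$-name for a real is a $\Por_{\alpha,\gamma}$-name for some $\alpha<\delta$.
   \end{enumerate}
\end{lemma}
\begin{proof}
   (a) Proceed by recursion on $\gamma$. In $V_{\delta,\gamma}^+[e]$, the ultrafilters $U_{\alpha,\gamma}$ ($\alpha<\delta$) form an increasing chain, so their union has the finite intersection property. Let $U_{\delta,\gamma}$ name any ultrafilter on $\Pwf(\omega)\cap V_{\delta,\gamma}^+$ that contains it.

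   (b) By the ccc, the assertion about names follows from the one about conditions, and likewise for $\Por^+_{\delta,\gamma}$. We prove the latter by induction on $\gamma$. Cohen steps and limit steps are clear, as supports are finite. If $(p,\dot T)\in\Por_{\delta,\gamma+1}$, then for some $\alpha<\delta$ we have that $p\in\Por^+_{\alpha,\gamma}$ and $\dot T$ is a $\Por^+_{\alpha,\gamma}$-name. Since $F_{\alpha,\gamma}=F_{\delta,\gamma}\cap V^+_{\alpha,\gamma}$ by Lemma \ref{LaverEmb}, $\dot T$ names a member of $\Lor(F_{\alpha,\gamma})$.
\end{proof}

\begin{theorem}\label{MatrixThm}
   Let $\lambda>\kappa$ be regular with $\lambda^{<\lambda}=\lambda$. There is a matrix $\langle\pbf_\alpha\rangle_{\alpha\leq\lambda}$ such that all $I_{\lambda,\gamma}$ are infinite, $|\Por_{\lambda,\kappa}|\leq\lambda$, and $\Por_{\lambda,\kappa}$ forces that no ccc family of size $<\lambda$ is reaping.
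\end{theorem}
\begin{proof}
   Let $\pbf_0$ be any row with $I_{0,\gamma}=\omega$ for all $\gamma$, and use Lemma \ref{LimitRow}(a) at limits. All the sets $I_{\alpha,\gamma}$, and hence all the posets, will have size $\leq\lambda$. A \emph{task} for $\pbf_\alpha$ is a sequence of length $<\lambda$ of nice $\Por_{\alpha,\kappa}$-names for subsets of $\omega$. Each row has at most $\lambda$ tasks. By book-keeping, we assign to each $\alpha<\lambda$ a task for $\pbf_\alpha$, so that every task for a row below $\lambda$ is assigned at some stage. If $\Por_{\alpha,\kappa}$ forces that the task assigned to $\alpha$ enumerates a ccc family, obtain $\pbf_{\alpha+1}$ from Corollary \ref{OneStep}. Otherwise let $\pbf_{\alpha+1}=\pbf_\alpha$.

   Let $\Rwf$ be a non-empty ccc family of size $<\lambda$ in $V_{\lambda,\kappa}$. It is enumerated by a task for $\pbf_\lambda$. By mixing with names for $\omega$, we may assume that the trivial condition forces this task to enumerate a ccc family. By Lemma \ref{LimitRow}(b) and the regularity of $\lambda$, it is a task for an earlier row, so it is assigned to some $\alpha<\lambda$. Being ccc is downward absolute between models with the same $\omega_1$, and $\Por_{\alpha,\kappa}\preceq\Por_{\lambda,\kappa}$. Hence Corollary \ref{OneStep} was applied at stage $\alpha$, and a set in $V_{\alpha+1,\kappa}$ splits all members of $\Rwf$.
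\end{proof}

\section{Models with $\ifrak$ large}\label{SecModels}

\begin{theorem}\label{Main}
   Let $\kappa<\lambda$ be uncountable regular cardinals with $\lambda^{<\lambda}=\lambda$. Then some ccc poset forces
   \[\add(\Mwf)=\cof(\Mwf)=\rfrak=\kappa\quad\textrm{and}\quad\ufrak=\irr=\ifrak=\cfrak=\lambda.\]
\end{theorem}
\begin{proof}
   Force with the poset $\Por_{\lambda,\kappa}$ of Theorem \ref{MatrixThm} and work in $V_{\lambda,\kappa}$. Counting nice names gives $\cfrak\leq\lambda$. Any set of fewer than $\kappa$ reals is contained in some $V_{\lambda,\gamma}$ with $\gamma<\kappa$, and $V_{\lambda,\gamma+1}$ contains a Cohen real and a dominating real over that model. Hence $\bfrak,\cov(\Mwf)\geq\kappa$ and $\dfrak,\non(\Mwf)\leq\kappa$, that is, $\add(\Mwf)=\cof(\Mwf)=\kappa$. By Lemma \ref{Reap}, the family
   \[\{\ran(x_\gamma)\cap X_q:\gamma<\kappa,\ q\in\Tor\}\]
   is reaping. So $\kappa=\bfrak\leq\rfrak\leq\kappa$.

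   We have $\ufrak,\irr,\ifrak\leq\cfrak$ in ZFC. In view of Theorem \ref{MatrixThm}, the following claim completes the proof.

   \begin{clm}
      Each of $\ufrak$, $\ifrak$ and $\irr$ is the size of a reaping ccc family.
   \end{clm}
   \begin{proof}
      A base for a non-principal ultrafilter is reaping and downward directed.

      Let $\{B_j:j<\ifrak\}$ be a maximal independent family. Its finite Boolean combinations $\bigcap_{\sigma(j)=1}B_j\cap\bigcap_{\sigma(j)=0}(\omega\smallsetminus B_j)$, for $\sigma\in\Fn(\ifrak,2)$, form a ccc family because $\Fn(\ifrak,2)$ is ccc. By maximality, this family is reaping.

      Finally, consider a $\pi$-base of a topology on $\omega$ that witnesses $\irr$. Its members are infinite. Among uncountably many of them, two share a point, and their intersection contains a member of the $\pi$-base. So it is a ccc family. A set that splits all its members would be dense with dense complement, so it is reaping.
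   \end{proof}
\end{proof}

Taking $\kappa=\aleph_1$ in a model of GCH, we obtain the answer to the question from the introduction.

\begin{corollary}
   If ZFC is consistent, then so is ZFC together with $\rfrak=\cof(\Mwf)=\aleph_1<\ifrak$. Moreover, $\ufrak=\irr=\ifrak=\cfrak$ can be any prescribed regular cardinal above $\aleph_1$.
\end{corollary}

\section{Questions}\label{SecQ}

\begin{enumerate}[(1)]
   \item Can $\cof(\Mwf)$ be replaced by $\cof(\Nwf)$ in Theorem \ref{Main}? Our proof of Theorem \ref{Preserve} does not cover rows with random or amoeba iterands.
   \item Is $\ufrak=\cof(\Mwf)=\aleph_1$ consistent with an arbitrarily large $\ifrak$?
   \item Can matrix iterations separate $\irr$ from $\ifrak$? Corollary \ref{OneStep} applies equally to the witnesses of both.
\end{enumerate}

\end{document}
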